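\documentclass[twoside,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\bpf}{\noindent\textbf{Proof. }}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{Optimality conditions for the singular sharp interface control problem in a Penrose--Fife model}
\author{Claude}
\date{Autonomous unpublished manuscript}
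\maketitle

\begin{abstract}
We consider the problem of producing a sharp interface in a Penrose--Fife system by distributed and boundary heat sources. Its cost jumps when the temperature crosses the transition value, and optimality conditions were available only for a penalized version. We derive first order conditions for the singular problem itself, with no assumption on the optimal interface. They hold in qualified form at every local solution, for almost every amplitude of the distributed control. The dual variable is a measure. It satisfies a transmission condition on the regular interface and a Bernoulli law on smooth fronts of mushy regions. An example with a unique optimal control shows that ``almost every'' cannot be replaced by ``every''. For arbitrary amplitudes we obtain conditions of Fritz John type, provided that the degenerate part of the interface stays away from the parabolic boundary.

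\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 49K20, 35R35, 82B26, 90C46.
\end{abstract}

\section{Introduction}

The subject of this paper is the characterization of the heat sources which best separate the phases of a Penrose--Fife material along the isotherm of the transition temperature.

The model goes back to \cite{PF}, and its weak solutions were studied, among others, in \cite{CL}. Control problems with smooth costs were treated in \cite{SZ} and, under state constraints, in \cite{HSS}. The sharp interface problem is due to Colli, Marinoschi and Rocca \cite{CMR}, and we begin by recalling it.

Let $\Omega\subset\RR^3$ be a bounded domain with smooth boundary $\Gamma$, and set $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$. The absolute temperature $\theta$ and the phase variable $\varphi$ solve
\begin{align}
&\theta_t-\Delta\beta(\theta)+\varphi_t=u\quad\mbox{in }Q,\label{s1}\\
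&\varphi_t-\Delta\varphi+\varphi^3-\varphi=\frac1{\theta_c}-\frac1\theta\quad\mbox{in }Q,\label{s2}\\
&-\partial_\nu\beta(\theta)=\alpha(\beta(\theta)-v),\quad \partial_\nu\varphi=0\quad\mbox{on }\Sigma,\label{s3}\\
&\theta(0)=\theta_0,\quad\varphi(0)=\varphi_0\quad\mbox{in }\Omega,\label{s4}
\end{align}
where $\beta(\theta)=\theta-1/\theta$ and $\theta_c>0$. Let $H$ be the subdifferential of $|\cdot-\theta_c|$, let $\lambda_1,\lambda_2>0$, and put
\[
K_1=\{u\in L^\infty(Q):u_m\le u\le u_M\},\qquad K_2=\{v\in L^\infty(\Sigma):v_m\le v\le v_M\}.
\]
A triplet $(u,v,\eta)$ is \emph{admissible} if $u\in K_1$, $v\in K_2$ and $\eta\in H(\theta)$ a.e.\ in $Q$. The problem is
\begin{equation}
\mbox{Minimize }\ J(u,v,\eta)=\lambda_1\int_Q(\theta-\theta_f)^2+\lambda_2\int_Q(\varphi-\eta)^2 \tag{$P$}
\end{equation}
over the admissible triplets. We take $u_m<u_M$ and $v_m\le v_M$, and keep the hypotheses of \cite[Thm.~4.6]{CMR}:
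\begin{equation}\label{hyp}
\begin{gathered}
\alpha\in H^1(\Gamma)\cap L^\infty(\Gamma),\quad \alpha\ge\alpha_m>0,\qquad \theta_f\in L^2(Q),\\
\theta_0>0,\quad\theta_0,\,1/\theta_0\in L^\infty(\Omega),\qquad \varphi_0\in H^2(\Omega),\quad\partial_\nu\varphi_0=0 .
\end{gathered}
\end{equation}
We write $u_m=\bar u-M$, $u_M=\bar u+M$ and call $M>0$ the \emph{amplitude}.

In \cite{CMR} it is shown that $(P)$ has a solution. The inclusion $\eta\in H(\theta)$ is then replaced by a Legendre--Fenchel penalty with parameter $\varepsilon$, the solutions of the resulting problems $(P_\varepsilon)$ are shown to accumulate at solutions of $(P)$, and optimality conditions are proved for $(P_\varepsilon)$. Their dual system has a source of size $1/\varepsilon$, and no optimality system is obtained for $(P)$. A discontinuous cost for the Caginalp system is likewise replaced by a regular one in \cite{CGMR}. Costs which are discontinuous in the \emph{control} can be handled by the maximum principle (see, e.g., \cite{CW}), and fuzzy multiplier rules for constraints on the measure of a level set of the state are given in \cite{Bar}. We know of no result which applies to $(P)$.

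Here we obtain an optimality system for $(P)$. Let $Z$ be the degenerate part of the optimal interface; inside the domain, $Z=\{\theta=\theta_c,\ \nabla\theta=0\}$. This set contains the mushy regions, and nothing is known a priori about its shape. In qualified form the dual system reads
\begin{align}
-p_t-\beta'(\theta)\Delta p-\theta^{-2}q&=2\lambda_1(\theta-\theta_f)-4\lambda_2\,\varphi\,\delta(\theta-\theta_c)\quad\mbox{outside }Z,\label{f1}\\
-q_t-\Delta q+(3\varphi^2-1)q-p_t&=2\lambda_2(\varphi-\eta)\quad\mbox{in }Q,\label{f2}
\end{align}
and the controllers switch according to the sign of $p$. On $Z$, equation \eqref{f1} is replaced by a sign rule for $p$ and by a free boundary condition. We prove the following.
\begin{itemize}
\item For all data and almost every $M$, every local solution of $(P)$ satisfies the qualified system (Theorem 4.5\,(i)).
\item For every $M$, the system holds in Fritz John form if $Z$ stays away from the parabolic boundary, and in qualified form if $Z=\emptyset$ (Theorem 4.5\,(ii)).
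\item There are data for which $(P)$ has a unique solution and the qualified system cannot be satisfied, even locally and by distributions (Theorem 5.2).
\end{itemize}
What these results leave open is listed in Remark 5.3.

Several ideas are borrowed. Calmness, and its validity for almost all values of a parameter, come from Clarke \cite{Cla}; see \cite{BC} for their use in the control of PDEs. Sign feedbacks were applied to phase-field systems in \cite{BCGMR}, and our estimate for them is a dead core argument in the spirit of \cite{ADS}. We also use a parabolic form of the cut-off of Ahlfors and Bers \cite{Ahl,Bers}, and domain variations as in \cite{AC}. The behaviour of \eqref{f1} on $Z$ resembles that of the two-sided biharmonic Alt--Caffarelli problem, whose Euler--Lagrange equation need not have a measure as right-hand side \cite{GM}.

The paper is arranged as follows. Section 2 deals with the regularity and the linearization of the state system. Section 3 addresses the main difficulty: an arbitrarily small change of the controls can destroy a mushy region, while the explicit deformations of the temperature which preserve it require unbounded controls. We construct bounded feedback controls which reproduce these deformations near $Z$ up to a negligible set. In Section 4 we deduce the optimality conditions by separation. Section 5 contains the counterexample.

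\section{The state system and its linearization}

We set $Q^+=(0,T]\times\overline\Omega$, $Q^\circ=(0,T]\times\Omega$ and $Q_\tau=[\tau,T]\times\overline\Omega$ for $0<\tau<T$. Thus a function with compact support in $Q^+$ vanishes for small $t$, but not necessarily at $t=T$ or on $\Sigma$. The symbols $\nabla$, $D^2$ refer to $x$, and $C^\kappa$ denotes H\"older continuity for the Euclidean distance in $(t,x)$. Let $V=H^1(\Omega)$ and
\[
\langle Aw,\psi\rangle=\int_\Omega\nabla w\cdot\nabla\psi+\int_\Gamma\alpha w\psi,\qquad
\langle\iota(h,k),\psi\rangle=\int_\Omega h\psi+\int_\Gamma\alpha k\psi .
\]
We identify $h$ with $\iota(h,0)$. Equation \eqref{s1} with its boundary condition means that $\theta_t+A\beta(\theta)+\varphi_t=\iota(u,v)$.

Fix $r=144$, with conjugate exponent $r'$, and put $V_{-r}=(W^{1,r'}(\Omega))'$. Let $\cF_\tau$, $\cW_\tau$, $\cC_\tau$ consist of the elements of
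\[
L^r(0,T;V_{-r}),\qquad L^r(0,T;W^{1,r}(\Omega))\cap W^{1,r}(0,T;V_{-r}),\qquad C^{1/4}(\overline Q),
\]
respectively, which vanish for $t<\tau$. Their unions over $\tau>0$ are $\cF$, $\cW$, $\cC$, and $L^\infty_0$ is the space of bounded functions on $Q$ vanishing for small $t$. By interpolation $\cW_\tau\subset C^{3/10}(\overline Q)$, so $\cW_\tau$ is compactly embedded in $\cC_\tau$.

Besides the classical De Giorgi--Nash, $W^{2,1}_\ell$ and Schauder estimates \cite{LSU,Lie}, we use two known results.
\begin{itemize}
\item[(A)] \cite[Thm.~2.2]{CMR}. Under \eqref{hyp}, for bounded $u,v$, system \eqref{s1}--\eqref{s4} has a unique solution with $\theta>0$, $\theta\in L^2(0,T;V)\cap H^1(0,T;V')$, $1/\theta\in L^2(0,T;V)$ and $\varphi\in W^{2,1}_2(Q)$. The functions $\theta$, $1/\theta$, $\varphi$ are bounded, uniformly for uniformly bounded controls.
\item[(B)] (See, e.g., \cite{DZ}.) If $b\in C(Q_\tau)$ is positive and $1<\ell<\infty$, the conormal problem for $w_t-\dive(b\nabla w)=f$, $w(\tau)=0$, has for each $f\in L^\ell(\tau,T;(W^{1,\ell'}(\Omega))')$ a unique solution in $L^\ell(\tau,T;W^{1,\ell}(\Omega))$, depending continuously on $f$.
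\end{itemize}

\begin{stat}{Lemma 2.1}
Let $u,v$ be bounded. For all $\tau>0$ and $\ell<\infty$,
\[
\theta\in L^\ell(\tau,T;W^{1,\ell}(\Omega))\cap C^{3/10}(Q_\tau),\qquad \varphi\in C^1(Q_\tau),\qquad
\theta,\,\varphi_t\in W^{2,1}_{\ell,\rm loc}(Q^\circ),
\]
with bounds which are uniform for uniformly bounded controls.
\end{stat}

\bpf By (A), $\varphi_t-\Delta\varphi$ is bounded, so $\varphi_t\in L^\ell(Q_\tau)$. Hence $\theta$ solves a uniformly parabolic equation in divergence form with source in $L^\ell$ and bounded conormal data, and it is H\"older continuous on each $Q_\tau$. After multiplication by a cut-off in time, (B) applies with $b=\beta'(\theta)$ and gives the first assertion. The Schauder estimates give the second. The last one follows from the interior estimates for
\begin{align*}
\theta_t-\beta'(\theta)\Delta\theta&=\beta''(\theta)|\nabla\theta|^2+u-\varphi_t,\\
(\partial_t-\Delta)\varphi_t&=\theta^{-2}\theta_t-(3\varphi^2-1)\varphi_t .\tag*{$\square$}
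\end{align*}

The next estimate is a variant of the continuous dependence estimate in \cite{CMR}.

\begin{stat}{Lemma 2.2}
Let $\bar b,\bar c,\bar d\in L^\infty(Q)$, $\bar b\ge1$. Let $\bar b Y,\Psi\in L^2(0,T;V)$ satisfy
\[
Y_t+A(\bar bY)+\Psi_t=f,\qquad \Psi_t-\Delta\Psi+\bar c\Psi=\bar dY,\qquad\partial_\nu\Psi=0,
\]
with zero initial data. Then, for $t\le T$,
\[
\|Y\|_{L^2((0,t)\times\Omega)}+\|\Psi\|_{L^2((0,t)\times\Omega)}\le C\|f\|_{L^1(0,t;V')}.
\]
\end{stat}

\bpf The second equation gives $\|\Psi(t)\|_{L^2(\Omega)}^2\le C\int_0^t\!\int_\Omega Y^2$. Put $w=\int_0^t\bar bY$, so that $Y+Aw+\Psi=\int_0^tf$. Testing by $w_t$ and integrating the right-hand side by parts in time, we get
\[
\int_0^t\!\!\int_\Omega Y^2+\frac12\langle Aw(t),w(t)\rangle\le2\|f\|_{L^1(0,t;V')}\sup_{[0,t]}\|w\|_V+C\int_0^t\!\!\int_\Omega|\Psi Y| .
\]
Since $A$ is coercive, the Young and Gronwall inequalities yield the claim. \epf

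Until the end of Section 4 we fix an admissible triplet $(u,v,\eta)$ with state $(\theta,\varphi)$, and write
\[
y=\theta-\theta_c,\qquad b=\beta'(\theta),\qquad c=3\varphi^2-1 .
\]
For $f\in\cC$ let $\Psi_f$ solve $\Psi_t-\Delta\Psi+c\Psi=f$ with zero Neumann and initial data. We define
\[
\Phi[Y]=\Psi_{Y/\theta^2},\qquad \cA Y=Y_t+A(bY)+\Phi[Y]_t .
\]
By the Schauder estimates, $\Phi:\cC_\tau\to C^1(\overline Q)$ is bounded.

\begin{stat}{Proposition 2.3}
The operator $\cA:\cW_\tau\to\cF_\tau$ is an isomorphism. There is a $C^1$ map $\mathcal S$ from a neighbourhood of $0$ in $\cF_\tau$ to $\cW_\tau$, with $\mathcal S(0)=0$ and $\mathcal S'(0)=\cA^{-1}$, such that $\theta+\mathcal S(\iota(h,k))$ is the temperature corresponding to $(u+h,v+k)$ whenever $h,k$ are bounded and $\iota(h,k)$ lies in that neighbourhood. The increment of the phase is a $C^1$ function of the increment of the temperature, from a neighbourhood of $0$ in $\cC_\tau$ to $C^1(\overline Q)$, with derivative $\Phi$ at $0$.
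\end{stat}

\bpf The last assertion is the implicit function theorem for \eqref{s2} in Schauder spaces. The operator $\cA$ differs from the isomorphism in (B) by the terms containing $Y\nabla b$, $\alpha bY|_\Sigma$ and $\Phi[Y]_t$. These are bounded from $\cC_\tau$ to $\cF_\tau$, hence compact on $\cW_\tau$. As $\cA$ is injective by Lemma 2.2, it is an isomorphism. Finally, if $\varphi^Y$ is the phase corresponding to $\theta+Y$, the map
\[
Y\mapsto Y_t+A(\beta(\theta+Y)-\beta(\theta))+(\varphi^Y-\varphi)_t
\]
is $C^1$ near $0$ from $\cW_\tau$ to $\cF_\tau$, with derivative $\cA$ at $0$. Its local inverse $\mathcal S$ has the stated property by the uniqueness in (A). \epf

\section{Approximating controls}

Let $S=\{(t,x)\in Q^+:y(t,x)=0\}$. A point of $S\cap Q^\circ$ is \emph{regular} if $\nabla\theta\ne0$ there. A point of $S$ on the lateral boundary is regular if $\nabla\theta$ is continuous near it and has a nonzero tangential component. The remaining points of $S$ form the \emph{degenerate set} $Z$, which is closed in $Q^+$. We put $Z_\tau=Z\cap Q_\tau$. The set $S\setminus Z$ has zero Lebesgue measure and carries the measure
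\[
\int\zeta\,d\mu=\int_0^T\!\!\int_{\{x:\,(t,x)\in S\setminus Z\}}\frac{\zeta}{|\nabla\theta|}\,d\mathcal H^2\,dt ,
\]
which is locally finite in $Q^+\setminus Z$. This is the meaning of $\delta(\theta-\theta_c)$ in \eqref{f1}.

\subsection{A sign feedback}

Let $O$ be relatively open in $Q_\tau$. Suppose that $D\in\cW_\tau$ satisfies, for test functions supported in $O$,
\begin{equation}\label{fb}
D_t+A(\bar bD)+\xi=g,\qquad |\xi|\le1,\quad \xi D=|D|\ \mbox{ in }O,
\end{equation}
where $g\in L^2(O)$, $\bar b\in L^2(\tau,T;V)$ and $1\le\bar b\le L$. Then the Kato inequality
\begin{equation}\label{kato}
\int_{\{D\ne0\}}(1-|g|)\,\omega\le\int_Q|D|\,(\omega_t+\bar b\Delta\omega)-\int_\Sigma\bar b\,|D|\,\partial_\nu\omega
\end{equation}
holds for all smooth $\omega\ge0$ supported in $O$. Indeed, test \eqref{fb} by $\omega\,\sigma_n(D)$, where $\sigma_n(D)=\max(-1,\min(1,nD))$. The terms with $\alpha$, with $\sigma_n'(D)|\nabla D|^2$ and at $t=T$ are nonnegative. The term with $D\sigma_n'(D)\nabla\bar b\cdot\nabla D$ tends to zero by dominated convergence. It remains to integrate $\nabla(\bar b|D|)\cdot\nabla\omega$ by parts.

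The following lemma is the basic estimate of the paper. Note that $g$ may be unbounded and that the zero set of $z$ is arbitrary.

\begin{stat}{Lemma 3.1}
Let $N\subset O$ be compact. There is $\delta_0\in(0,1]$, depending only on $Q_\tau$, $O$, $N$ and $L$, with the following property. If \eqref{fb} holds, $\|D\|_{\cC_\tau}\le\delta_0$, and
\[
|g|\le\tfrac12+|z|\,|G|\ \mbox{ in }O,\qquad \|z\|_{C^{1/4}(Q_\tau)}\le L,\quad\|G\|_{L^r(O)}\le1,
\]
then $|D|\le z^2$ on $N$.
\end{stat}

\bpf Fix $e_0\in N$ and let $\rho\in(0,1]$ satisfy $L\rho^{1/4}\ge|z(e_0)|$. For $e=(t,x)$ put
\[
\varrho(e)=(|e-e_0|^2+\rho^2)^{1/2},\qquad I(\rho)=\int_{\{D\neq0\}}\varrho^{-36}.
\]
The constants below do not depend on $e_0,\rho,\delta_0$.

Let $e\in Q_\tau$ and $l=(|D(e)|/\delta_0)^4\le1$. In the open ball of centre $e$ and radius $l\varrho(e)/(1+\operatorname{diam}Q)$, intersected with $Q_\tau$, we have $D\ne0$ and $\varrho\le2\varrho(e)$. Hence $l^4\varrho(e)^{-32}\le CI$, that is,
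\begin{equation}\label{pt}
|D|\le C\delta_0I^{1/16}\varrho^2\quad\mbox{in }Q_\tau .
\end{equation}

Let $d_\Gamma\ge0$ be smooth on $\overline\Omega$ and equal to the distance from $\Gamma$ near $\Gamma$. The weight $\omega_0=\varrho^{-36}(1+\exp(-72d_\Gamma/\varrho))$ satisfies
\[
|\partial_t\omega_0|+|\Delta\omega_0|\le C\varrho^{-38},\qquad \partial_\nu\omega_0=72\varrho^{-37}(1-\partial_\nu\varrho)\ge0\ \mbox{ on }\Sigma .
\]
We use \eqref{kato} with $\omega=\chi\omega_0$, where $\chi$ is a fixed cut-off supported in $O$ and equal to $1$ near $N$. On $\supp(1-\chi)$ the function $\varrho$ is bounded from below. So this set contributes at most a constant to $I$, and the terms containing derivatives of $\chi$ are bounded. Moreover $|z|\le2L\varrho^{1/4}$, so that $|z||G|\le\frac14+C\varrho^{36}|G|^{144}$. With \eqref{pt} we obtain
\[
I\le C+C\int_Q|D|\varrho^{-38}\le C_1+C_1\delta_0I^{17/16},
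\]
where we may take $C_1\ge|Q|\ge I(1)$. If $\delta_0(2C_1)^{17/16}<1$, the value $I=2C_1$ is excluded. As $I$ is continuous in $\rho$, it follows that $I<2C_1$ for all admissible $\rho$. Now \eqref{pt} at $e_0$ gives $|D(e_0)|\le C\delta_0(|z(e_0)|/L)^8\le z(e_0)^2$, if $\delta_0$ is small. \epf

Fix $t_0\in[0,T)$ such that $Z\subset\{t>t_0\}$; the choice $t_0=0$ is always possible. For given $\tau$, let $\tau_0=\max(\tau,t_0)$ and
\begin{gather*}
\Xi=\{\xi\in L^\infty(Q):|\xi|\le1,\ \xi=0\mbox{ for }t<\tau_0\},\\
\Sign D=\{\xi\in\Xi:\xi D=|D|\mbox{ for }t>\tau_0\}.
\end{gather*}
The sets $\Sign D$ are nonempty and convex, and the relation $\xi\in\Sign D$ is closed under weak* convergence of $\xi$ and uniform convergence of $D$. Thus, if a map $\xi\mapsto D[\xi]$ is continuous from $\Xi$ with the weak* topology to $C(\overline Q)$, the Kakutani--Fan--Glicksberg theorem provides $\xi\in\Sign D[\xi]$.

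\begin{stat}{Lemma 3.2}
If $\xi_n\in\Sign D_n$ and $D_n+\cA^{-1}\xi_n\to0$ in $\cC_\tau$, then $D_n\to0$ in $\cC_\tau$.
\end{stat}

\bpf By compactness it suffices to show that $\cA D+\xi=0$, $\xi\in\Sign D$, implies $D=0$. Let $t_1$ be the largest time such that $D=0$ for $t\le t_1$. By Lemma 2.2, $t_1\ge\tau_0$. Suppose $t_1<T$. The function $\Phi[D]_t$ is continuous and vanishes for $t\le t_1$, so $|\Phi[D]_t|\le\frac12$ up to some time $t_2>t_1$. Apply \eqref{kato} with $g=-\Phi[D]_t$ and a nonincreasing $\omega(t)$ which is positive exactly for $t<t_2$. We find $D=0$ for $t<t_2$, a contradiction. \epf

\subsection{Variations and their realization}

Let $E\subset\cF$ be the space of the sums $h+yG+R$, where
\begin{itemize}
\item $h\in L^\infty_0$;
\item $G\in L^r(Q)$ has compact support in $Q^\circ$;
\item $R\in\cF$ has compact support in $Q^+\setminus Z$.
\end{itemize}

\noindent\textbf{Definition 3.3.} A \emph{variation} is a pair $w=(\Theta,X)$, with $X\in C_c^\infty(Q;\RR^3)$ and $\Theta=\Theta_1+\Theta_2$, such that:
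\begin{itemize}
\item $\Theta_1\in W^{2,1}_r(Q)$ has compact support in $Q^\circ$, and $|\Theta_1|\le C|y|$ for some $C$;
\item $\Theta_2\in\cW$ has compact support in $Q^+\setminus Z$;
\item $\cB w:=\cA Y-X\cdot\nabla u$ belongs to $E$, where $Y=\Theta+X\cdot\nabla\theta\in\cW$.
\end{itemize}
Here $X\cdot\nabla u=\dive(uX)-u\dive X\in\cF$. The variations form a linear space, on which we define
\begin{equation}\label{L}
\begin{aligned}
\cL w={}&2\lambda_1\int_Q(\theta-\theta_f)Y+2\lambda_2\int_Q(\varphi-\eta)(\Phi[Y]-X\cdot\nabla\varphi)\\
&-\lambda_2\int_Q(\varphi-\eta)^2\dive X-4\lambda_2\int\varphi\,\Theta\,d\mu .
\end{aligned}
\end{equation}
The last integral is finite because $\Theta_1=0$ on $S$. Differentiating \eqref{s1} in the direction $X$, we get
\begin{equation}\label{B}
\begin{gathered}
\cB w=\Theta_t+A(b\Theta)+\cM X+\Phi[Y]_t,\\
\cM X:=X_t\cdot\nabla\theta-\Delta X\cdot\nabla\beta(\theta)-2\nabla X:D^2\beta(\theta)-X\cdot\nabla\varphi_t .
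\end{gathered}
\end{equation}

We first show that variations absorb the unbounded elements of $E$.

\begin{stat}{Proposition 3.4}
Let $F_1\subset Q^\circ$ and $F_2\subset Q^+\setminus Z$ be compact. For all $G\in L^r(Q)$ supported in $F_1$ and $R\in\cF$ supported in $F_2$, there are a variation $w$ and a function $h\in L_0^\infty$, vanishing for $t<t_0$, such that
\[
yG+R=\cB w+h,\qquad \|h\|_\infty+|\cL w|\le C\big(\|G\|_{L^r(Q)}+\|R\|_{L^r(0,T;V_{-r})}\big),
\]
with $C$ independent of $G$ and $R$.
\end{stat}

\bpf Take $\tau$ with $F_1,F_2\subset\{t>\tau\}$; neighbourhoods are relative to $Q_\tau$. Choose an open neighbourhood $O\subset\{t>t_0\}\setminus F_2$ of $Z_\tau$ and a compact neighbourhood $N\subset O$ of $Z_\tau$. Let $\chi$ be a smooth cut-off supported in $N\cap Q^\circ$ and equal to $1$ near $Z_\tau\cap F_1$. Let $N'\subset O\setminus F_1$ be a compact neighbourhood of $Z_\tau\cap\supp(1-\chi)$.

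By homogeneity, it is enough to bound $\|h\|_\infty+|\cL w|$ by a constant when $\|G\|+\|R\|$ equals a small number $\delta$. The fixed point theorem gives $D\in\cW_\tau$ with
\[
\cA D+\xi=yG+R,\qquad\xi\in\Sign D .
\]
By Lemma 3.2, $\|D\|_{\cC_\tau}$ tends to zero with $\delta$, uniformly in $G$ and $R$. In $O$ we have \eqref{fb} with $g=yG-\Phi[D]_t$. So for small $\delta$ we can apply Lemma 3.1 in $O$ with $z=y$, and in $O\setminus F_1$ with $z=0$. This gives
\[
|D|\le y^2\ \mbox{ on }N,\qquad D=0\ \mbox{ on }N'.
\]
Hence $\Theta_2=(1-\chi)D$ has compact support in $Q^+\setminus Z$, and $\Theta_1=\chi D$ satisfies $|\Theta_1|\le C|y|$. In $O\cap Q^\circ$,
\[
D_t-\dive(b\nabla D)=\nabla b\cdot\nabla D+D\Delta b+g-\xi\in L^r_{\rm loc}
\]
and $\nabla b$ is locally bounded, so $\Theta_1\in W^{2,1}_r(Q)$. We take $w=(D,0)$ and $h=\xi$. Since $D=0$ on $S\cap N$ and $\mu(Q_\tau\setminus N)<\infty$, we have $|\cL w|\le C$. \epf

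Next we realize a variation by bounded controls. Put $\Pi_s(t,x)=(t,x+sX(t,x))$.

\begin{stat}{Proposition 3.5}
Let $w=(\Theta,X)$ be a variation with $\cB w=\iota(h,k)$, where $h\in L^\infty_0$ and $k\in L^\infty(\Sigma)$ has compact support in $Q^+\setminus Z$. Let $\sigma>0$. For small $s>0$ there is $\xi_s$, with $|\xi_s|\le1$ and $\xi_s=0$ for $t<t_0$, such that the controls
\begin{equation}\label{us}
u_s=(u+sh)\circ\Pi_s-s\sigma\xi_s,\qquad v_s=v+sk,
\end{equation}
their temperature $\theta_s$ and a suitable $\eta_s\in H(\theta_s)$ satisfy $(u_s,v_s,\eta_s)\to(u,v,\eta)$ in $L^2(Q)\times L^2(\Sigma)\times L^2(Q)$ and
\[
J(u_s,v_s,\eta_s)=J(u,v,\eta)+s\,\cL w+o(s)\qquad\mbox{as }s\to0^+ .
\]
\end{stat}

\bpf Take $\tau$ such that $\Theta_1,\Theta_2,X,h,k$ are supported in $\{t>\tau\}$. The feedback will follow the target
\[
z_s=(y+s\Theta)\circ\Pi_s .
\]

\paragraph{Construction of $\xi_s$.} The quotients $(z_s-y)/s$ are bounded in $C^{3/10}(\overline Q)$ and converge uniformly to $Y$. Hence they converge in $\cC_\tau$. Also, $(u\circ\Pi_s-u)/s\to X\cdot\nabla u$ in $\cF_\tau$: this is clear for smooth $u$, and a change of variables bounds the quotient by $C\|u\|_{L^r(Q)}$. If $\xi_s$ is replaced in \eqref{us} by any $\xi\in\Xi$, we therefore have
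\[
\iota(u_s-u,v_s-v)=s(\cA Y-\sigma\xi)+o(s)\quad\mbox{in }\cF_\tau ,
\]
uniformly in $\xi$. By Proposition 2.3,
\[
D_s:=\frac{\theta_s-\theta_c-z_s}{s\sigma}=-\cA^{-1}\xi+o(1)\quad\mbox{in }\cC_\tau .
\]
For fixed $s$ the map $\xi\mapsto D_s$ is bounded in $\cW_\tau$. By compactness and the uniqueness of the state, it is continuous from the weak* topology to $C(\overline Q)$. So we can choose $\xi_s\in\Sign D_s$, and then $D_s\to0$ in $\cC_\tau$ by Lemma 3.2. Consequently
\begin{equation}\label{exp}
\theta_s=\theta+sY+o(s)\ \mbox{ in }C^{1/4}(Q_\tau),\qquad\varphi_s=\varphi+s\Phi[Y]+o(s)\ \mbox{ in }C^1(Q_\tau).
\end{equation}

\paragraph{Behaviour near $Z$.} Let $O\subset\{t>t_0\}$ be a neighbourhood of $Z_\tau$ in $Q_\tau$ whose closure does not meet the supports of $\Theta_2$ and $k$. In $O$, the function $z_s-y$ vanishes outside a fixed compact subset of $Q^\circ$. Thus $\theta_c+z_s$ and $\theta_s$ satisfy the same boundary condition there. By the chain rule and Taylor's formula, in $O$,
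\begin{multline*}
\partial_tz_s-\Delta\beta(\theta_c+z_s)\\
=\big[u-\varphi_t+s\big(\Theta_t-\Delta(b\Theta)+\cM X+X\cdot\nabla\varphi_t\big)\big]\circ\Pi_s+s^2G_s .
\end{multline*}
The remainder $G_s$ vanishes outside that compact set and is bounded by $C(1+|D^2\theta|+|D^2\Theta_1|)\circ\Pi_s$, so it is bounded in $L^r(O)$. By \eqref{B}, the bracket equals $u+sh-\varphi_t+sX\cdot\nabla\varphi_t-s\Phi[Y]_t$. Since $\nabla\varphi_t$ is continuous in $Q^\circ$, \eqref{exp} shows that its composition with $\Pi_s$ is $(u+sh)\circ\Pi_s-\partial_t\varphi_s+o(s)$, uniformly. We subtract from the equation for $\theta_s$ and find \eqref{fb} for $D_s$, with
\[
\bar b=\int_0^1\beta'(\theta_c+z_s+\lambda s\sigma D_s)\,d\lambda,\qquad |g|\le\tfrac12+s|G_s|/\sigma .
\]
Lemma 3.1, with the constant function $z=Cs$, gives $|D_s|\le Cs^2$ on a compact neighbourhood $N\subset O$ of $Z_\tau$. We use \eqref{kato} again, with a fixed $\omega$ supported in $N$ and equal to $1$ on a neighbourhood $N'$ of $Z_\tau$. Since $1-|g|\ge\frac14-s^2G_s^2/\sigma^2$, we obtain
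\begin{equation}\label{small}
|\{D_s\ne0\}\cap N'|\le Cs^2 .
\end{equation}

\paragraph{Expansion of the cost.} Set
\begin{align*}
\tilde y_s&=(\theta_s-\theta_c)\circ\Pi_s^{-1}=y+s\Theta+s\sigma D_s\circ\Pi_s^{-1},\\
\tilde\varphi_s&=\varphi_s\circ\Pi_s^{-1}=\varphi+s(\Phi[Y]-X\cdot\nabla\varphi)+o(s).
\end{align*}
Let $\tilde\eta_s$ be the sign of $\tilde y_s$ where $\tilde y_s\ne0$, and $\tilde\eta_s=\eta$ elsewhere. Then $\eta_s=\tilde\eta_s\circ\Pi_s\in H(\theta_s)$.

Near $Z_\tau$ we have $|\Theta|\le C|y|$, so $y+s\Theta$ has the same sign and the same zeros as $y$. By \eqref{small}, $\tilde\eta_s=\eta$ in a fixed neighbourhood of $Z_\tau$, outside a set of measure $O(s^2)$. In particular $\eta_s\to\eta$ in $L^2(Q)$.

Outside $Z$ we have $\tilde\eta_s^2=\eta^2=1$ a.e. Near a regular point we may use $y$ as one of the space coordinates; at the boundary it replaces a tangential one. As $\tilde y_s=y+s\Theta+o(s)$ uniformly, we get
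\[
\frac1s\int_Q\zeta(\tilde\eta_s-\eta)\to2\int\zeta\,\Theta\,d\mu,\qquad \int_Q|\zeta||\tilde\eta_s-\eta|=O(s)
\]
for $\zeta\in C_c(Q^+\setminus Z)$. Since $\Theta=0$ on $S$ near $Z$, a partition of unity gives
\[
\int_Q|\tilde\eta_s-\eta|=O(s),\qquad
\int_Q\big[(\tilde\varphi_s-\tilde\eta_s)^2-(\tilde\varphi_s-\eta)^2\big]=-4s\int\varphi\,\Theta\,d\mu+o(s).
\]
We now change variables in $\int_Q(\varphi_s-\eta_s)^2$, the Jacobian of $\Pi_s^{-1}$ being $1-s\dive X+O(s^2)$, and use \eqref{exp} in the first term of $J$. The first order term is \eqref{L}. \epf

\section{Optimality conditions}

\noindent\textbf{Definition 4.1.} A \emph{multiplier} for $(u,v,\eta)$ is a triplet $(\lambda_0,p,q)$ with the properties below. The number $\lambda_0$ is nonnegative and $q$ is a linear functional on $\cC$. Further, $p$ is a locally finite signed Radon measure on $Q^+$, given outside $Z$ by a function such that $\chi p\in L^{r'}(0,T;W^{1,r'}(\Omega))$ for all $\chi\in C_c^\infty(Q^+\setminus Z)$.
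\begin{itemize}
\item[(a)] \emph{Dual system.} For all $\psi\in C_c^\infty(Q^+\setminus Z)$ and $f\in\cC$,
\begin{gather}
\begin{aligned}
\int_Q\big(p\,\psi_t+\nabla p\cdot\nabla(b\psi)\big)&+\int_\Sigma\alpha\,p\,b\psi-\langle q,\theta^{-2}\psi\rangle\\
&=2\lambda_0\lambda_1\int_Q(\theta-\theta_f)\psi-4\lambda_0\lambda_2\int\varphi\psi\,d\mu,
\end{aligned}\label{d1}\\
\langle q,f\rangle+\int\partial_t\Psi_f\,dp=2\lambda_0\lambda_2\int_Q(\varphi-\eta)\Psi_f .\label{d2}
\end{gather}
\item[(b)] \emph{Switching outside $Z$.} Almost everywhere in $Q\setminus Z$ and on $\Sigma\setminus Z$, respectively,
\[
u=\begin{cases}u_m&\mbox{if }p>0,\\ u_M&\mbox{if }p<0,\end{cases}\qquad
v=\begin{cases}v_m&\mbox{if }p>0,\\ v_M&\mbox{if }p<0.\end{cases}
\]
\item[(c)] \emph{Sign rule on $Z$.} The restriction of $p$ to $Z\cap Q^\circ$ is nonnegative on $\{\varphi_t\le u_m\}$, zero on $\{u_m<\varphi_t<u_M\}$, and nonpositive on $\{\varphi_t\ge u_M\}$.
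\item[(d)] \emph{Free boundary condition.} Let $U\subset Q$ be any open set such that $D^2\theta\in L^\infty(U)$ and $u_m<\varphi_t<u_M$ on $Z\cap U$. Then, for all $X\in C_c^\infty(U;\RR^3)$,
\begin{multline}\label{d3}
\int_Qp\,\cM X-\langle q,\theta^{-2}X\cdot\nabla\theta\rangle=2\lambda_0\lambda_1\int_Q(\theta-\theta_f)X\cdot\nabla\theta\\
-\lambda_0\lambda_2\int_Q\big(2(\varphi-\eta)X\cdot\nabla\varphi+(\varphi-\eta)^2\dive X\big).
\end{multline}
\end{itemize}
The multiplier is \emph{qualified} if $\lambda_0=1$.

\medskip
For $\lambda_0=1$, (a) is the weak form of \eqref{f1}--\eqref{f2} with $\partial_\nu p+\alpha p=\partial_\nu q=0$ and zero final data. Since $u=\varphi_t$ a.e.\ on $S$, rule (c) extends (b) to $Z$, in a form which also applies to the singular part of $p$.

Given a subset $B$ of $L^2(Q)\times L^2(\Sigma)\times L^2(Q)$, let $\cV_B(M)\in[0,\infty]$ be the infimum of $J$ over the triplets in $B$ which are admissible for the amplitude $M$. All other data, including $\bar u$, are kept fixed. An admissible triplet is a \emph{local solution} if $J(u,v,\eta)=\cV_B(M)$ for some open neighbourhood $B$ of it. It is \emph{calm} if $B$ can be chosen so that, in addition,
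\[
\Lambda:=\limsup_{\rho\to0^+}\frac{\cV_B(M)-\cV_B(M+\rho)}\rho<\infty .
\]

\begin{stat}{Lemma 4.2}
For almost every $M>0$, all local solutions of $(P)$ are calm.
\end{stat}

\bpf Let $B$ range over a countable base of open sets. Each $\cV_B$ is nonincreasing, hence differentiable at almost every point where it is finite. Discard the union of the exceptional sets. Any local solution minimizes $J$ in some member of the base containing it, and the claim follows. \epf

Let $\cK\subset E$ be the convex set of the elements $\iota(\hat u-u,\hat v-v)$ such that $\hat u\in K_1$, $\hat v\in K_2$, $\hat u-u\in L_0^\infty$, and $\hat v-v$ has compact support in $Q^+\setminus Z$.

\begin{stat}{Proposition 4.3}
Let $(u,v,\eta)$ be a local solution. Assume that it is calm, or that $Z$ is a compact subset of $Q^\circ$. Then there are $\lambda_0\ge0$ and a linear functional $\cP$ on $E$, not both zero, such that
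\begin{equation}\label{lag}
\cP(\cB w)=\lambda_0\cL w\ \mbox{ for all variations }w,\qquad\cP\ge0\ \mbox{ on }\cK .
\end{equation}
The functional $\cP$ is bounded on each $L^\infty(Q_\tau)$ and, for $G,R$ as in Proposition 3.4,
\begin{equation}\label{cont}
|\cP(yG+R)|\le C_{F_1,F_2}\big(\|G\|_{L^r(Q)}+\|R\|_{L^r(0,T;V_{-r})}\big).
\end{equation}
In the calm case we can take $\lambda_0=1$ and $|\cP(h)|\le\Lambda\|h\|_\infty$ for $h\in L^\infty_0$.
\end{stat}

\bpf We use the algebraic separation theorem. If a convex set $\mathcal G\subset\RR\times E$ has an algebraically interior point and does not contain the origin, then some nonzero linear functional $(a,e)\mapsto\lambda_0a-\cP(e)$ is nonnegative on $\mathcal G$. Such a functional is positive at the algebraically interior points.

\paragraph{The calm case.} Take $t_0=0$. Let $\mathcal G$ consist of the pairs
\[
(a,\ \cB w-\kappa-h),\qquad a>\cL w+\Lambda\|h\|_\infty,
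\]
where $w$ is a variation, $\kappa\in\cK$ and $h\in L_0^\infty$. Suppose that $\cB w=\kappa+h$. The triplets given by Proposition 3.5 are admissible for the amplitude $M+s(\|h\|_\infty+\sigma)$ and lie in $B$ for small $s$. Hence $\cL w\ge-\Lambda(\|h\|_\infty+\sigma)$ for all $\sigma>0$, and so $0\notin\mathcal G$.

By Proposition 3.4 every element of $E$ has the form $\cB w+h$, so $(1,0)$ is algebraically interior to $\mathcal G$. We can therefore separate with $\lambda_0=1$. The separating inequality gives \eqref{lag} and $|\cP(h)|\le\Lambda\|h\|_\infty$.

\paragraph{The compact case.} Now we can take $t_0>0$. Let $\cK^\circ$ be the subset of $\cK$ for which $\|\hat u-\bar u\|_{L^\infty(Q_{t_0})}<M$. It contains $\kappa_0=(\bar u-u)1_{\{t>t_0\}}$. Let $\mathcal G$ consist of the pairs
\[
(a,\ \cB w-\kappa),\qquad a>\cL w,\quad\kappa\in\cK^\circ .
\]
If $\cB w=\kappa$, the controls \eqref{us} belong to $K_1\times K_2$ for small $\sigma$, so that $\cL w\ge0$. Thus $0\notin\mathcal G$.

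For $h\in L_0^\infty$ the function $h1_{\{t<t_0\}}$ has compact support in $Q^+\setminus Z$. So, by Proposition 3.4, every element of $E$ has the form $\cB w+h$ with $h\in L^\infty(Q_{t_0})$. Hence $(1,-\kappa_0)$ is algebraically interior to $\mathcal G$. Separation gives $\lambda_0\ge0$, the identity in \eqref{lag}, and $\cP\ge0$ on $\cK^\circ$. The inequality extends to $\cK$ by taking convex combinations with $\kappa_0$. It also shows that $|\cP(h)|\le M^{-1}\cP(\kappa_0)\|h\|_\infty$ on $L^\infty(Q_{t_0})$.

\medskip
In both cases \eqref{cont} follows from \eqref{lag} and Proposition 3.4. In the second case it also provides the bound for $\cP(h1_{\{t<t_0\}})$, $h\in L^\infty(Q_\tau)$. \epf

Let $\cP=\cP^+-\cP^-$ be the Jordan decomposition of $\cP$ on the lattice $L^\infty_0$, and let $\pi^\pm$ be the positive Radon measures which represent $\cP^\pm$ on $C_c(Q^+)$. A priori these two measures could cancel on $Z$. The next result excludes this inside the domain.

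\begin{stat}{Proposition 4.4}
On $Z\cap Q^\circ$ we have $(u_m-\varphi_t)\,\pi^+=(u_M-\varphi_t)\,\pi^-$.
\end{stat}

\bpf In this proof distances and balls $B_\rho$ are parabolic, so that $|B_\rho|=C\rho^5$. We first show that, for small $\rho$ and locally uniformly in $e_0\in Z\cap Q^\circ$,
\begin{equation}\label{grow}
|y|+\rho|\nabla y|\le C\rho^2\log(1/\rho)\quad\mbox{in }B_\rho(e_0)\cap Q^\circ .
\end{equation}
After multiplication by a cut-off, $y$ is the potential of a compactly supported $f$ for the operator $\partial_t-\beta'(\theta_c)\Delta$, and $|f|\le C+C|y||\Delta y|$. Since $|y|\le C\rho$ in $B_\rho(e_0)$ and $\Delta y\in L^r_{\rm loc}$, the means of $|f|^r$ over all balls centred at $e_0$ are bounded.

Split $f$ into its restrictions to $B_{4\rho}(e_0)$ and to $O(\log(1/\rho))$ dyadic annuli. By H\"older's inequality, the potential of the first part is $O(\rho^2)$ in $B_\rho(e_0)$ and its gradient is $O(\rho)$. The potential $y_j$ of each annular part satisfies $|D^2y_j|+|\partial_ty_j|+\rho|\nabla\partial_ty_j|\le C$ in $B_\rho(e_0)$. Subtract from each potential its first order Taylor polynomial in $x$ at $e_0$. These polynomials add up to zero, since $y(e_0)=0$ and $\nabla y(e_0)=0$. This proves \eqref{grow}.

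Let $\zeta\in C_c^\infty(Q^\circ)$, $0\le\zeta\le1$. For $\hat u\in K_1$ we have $\zeta(\hat u-u)\in\cK$, and therefore
\begin{equation}\label{pu}
\cP(\zeta u)=\min_{\hat u\in K_1}\cP(\zeta\hat u)=u_m\int\zeta\,d\pi^+-u_M\int\zeta\,d\pi^- .
\end{equation}
The pair $(\zeta y,0)$ is a variation, because \eqref{s1} gives
\begin{equation}\label{scal}
\begin{gathered}
\cA(\zeta y)=\zeta(u-\varphi_t)-y\zeta\Delta b+h[\zeta]+\Phi[\zeta y]_t,\\
h[\zeta]:=y\zeta_t-2\nabla\zeta\cdot\nabla(by)-by\Delta\zeta-\zeta\beta''(\theta)|\nabla y|^2 .
\end{gathered}
\end{equation}
Let $d$ be the distance from $Z\cap\supp\zeta$, which we may assume nonempty. Choose smooth functions $0\le\chi_j\le1$, equal to $1$ for $d\le2^{-j-1}$ and to $0$ for $d\ge2^{-j}$, with $|\nabla\chi_j|^2+|D^2\chi_j|+|\partial_t\chi_j|\le C4^j$. Put
\[
\zeta_n=\zeta\,\Big(\sum_{j=n}^{n^2}\frac1j\Big)^{-1}\sum_{j=n}^{n^2}\frac{\chi_j}j .
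\]
Then $\zeta_n\to\zeta1_Z$ everywhere. The derivatives of different $\chi_j$ live on disjoint shells, so \eqref{grow} yields
\[
\|h[\zeta_n]\|_\infty+\|y\,\partial_t\zeta_n\|_\infty+\|\nabla(\zeta_ny)\|_\infty\le C/\log n .
\]
Moreover $y_t=\Delta b=0$ a.e.\ on $S$. Hence $\zeta_n\Delta b\to0$ in $L^r(Q)$, and $\zeta_ny\to0$ in $W^{1,r}(Q)\subset C^{1/4}(\overline Q)$. As $\zeta_ny=0$ on $S$, it follows that $\cL(\zeta_ny,0)\to0$. By \eqref{lag}, \eqref{cont} and \eqref{scal}, we deduce that $\cP(\zeta_n(u-\varphi_t))\to0$. In view of \eqref{pu}, written for $\zeta_n$, this means that
\[
\int_Z\zeta(u_m-\varphi_t)\,d\pi^+=\int_Z\zeta(u_M-\varphi_t)\,d\pi^- ,
\]
which is the assertion. \epf

We can now prove the main result.

\begin{stat}{Theorem 4.5}
Assume \eqref{hyp}.
\begin{itemize}
\item[\rm(i)] Every calm local solution of $(P)$ has a qualified multiplier, with $|p|(Q^+)\le\Lambda$. In particular, for any choice of the other data there is a Lebesgue null set of amplitudes $M$ outside which every local solution of $(P)$ has a qualified multiplier with $p$ of finite mass.
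\item[\rm(ii)] For every $M>0$, every local solution such that $Z$ is a compact subset of $Q^\circ$ has a multiplier with $(\lambda_0,p)\ne(0,0)$. If $Z=\emptyset$, it has a qualified multiplier.
\end{itemize}
\end{stat}

\bpf Take $(\lambda_0,\cP)$ from Proposition 4.3, set $p=\pi^+-\pi^-$, and define $q$ by \eqref{d2}.

For $\chi\in C_c^\infty(Q^+\setminus Z)$, the functional $f\mapsto\cP(\chi f)$ is continuous on $L^r(0,T;V_{-r})$ by \eqref{cont}. So it is represented by an element of $L^{r'}(0,T;W^{1,r'}(\Omega))$, and testing with continuous functions identifies this element with $\chi p$. Thus $p$ has the required regularity, and $\cP(R)=\int_0^T\langle R,p\rangle$ whenever $R$ has compact support in $Q^+\setminus Z$. In particular, outside $Z$ the measures $\pi^\pm$ have the densities $p^\pm$.

The identity in \eqref{lag} for $w=(\psi,0)$, combined with \eqref{d2} for $f=\theta^{-2}\psi$, is \eqref{d1}. The inequality in \eqref{lag} gives
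\[
\int_Qp\,(\hat u-u)+\int_\Sigma\alpha p\,(\hat v-v)\ge0
\]
for all $(\hat u,\hat v)\in K_1\times K_2$ which differ from $(u,v)$ only on a compact subset of $Q^+\setminus Z$. This is (b). By Proposition 4.4, on $Z\cap Q^\circ$ we have
\begin{equation}\label{pipm}
(u_M-\varphi_t)\,p=2M\pi^+\ge0,\qquad(u_m-\varphi_t)\,p=2M\pi^-\ge0,
\end{equation}
which implies (c).

Let $U$ and $X$ be as in (d). Then $\cM X$ is bounded, so $(0,X)$ is a variation. By (c) and \eqref{pipm}, $\pi^\pm(Z\cap U)=0$. Take continuous cut-offs $\chi_j$ equal to $1$ near $Z\cap\supp X$ and decreasing to the characteristic function of this set. Then
\[
|\cP(\chi_j\cM X)|\le\|\cM X\|_\infty\int\chi_j\,d(\pi^++\pi^-)\to0,
\]
so that $\cP(\cM X)=\int_Qp\,\cM X$. Now \eqref{lag}, \eqref{B} and \eqref{d2} give \eqref{d3}. With Lemma 4.2, this proves (i).

In case (ii), suppose that $\lambda_0=0$ and $p=0$. Then $\pi^\pm$ vanish outside $Z$, and also on $Z$ by \eqref{pipm}. Hence $\cP=0$ on $L_0^\infty$. By \eqref{lag} and Proposition 3.4, $\cP=0$ on $E$, a contradiction. Finally, let $Z=\emptyset$. Then $E=\cF=\cA\cW$ and $(\Theta,0)$ is a variation for every $\Theta\in\cW$, so $\lambda_0=0$ alone would force $\cP=0$. We can therefore divide by $\lambda_0$. \epf

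Condition (d) has the following classical meaning.

\begin{stat}{Corollary 4.6}
Let $(\lambda_0,p,q)$ be a multiplier for a local solution and let $U$ be as in {\rm(d)}. Suppose that a smooth front, with nonzero spatial normal, divides $U$ into a mushy part where $\theta=\theta_c$ and a pure phase where $\pm(\theta-\theta_c)>0$. If $\theta_t$, $D^2\theta$ and $p$ are continuous up to the front from the pure phase, then their limits satisfy
\[
p\,(\varphi_t-u)=\lambda_0\lambda_2\big[(\varphi\mp1)^2-\operatorname{dist}(\varphi,[-1,1])^2\big].
\]
\end{stat}

\bpf In the mushy part $p=0$ by (c), and $\eta$ is the projection of $\varphi$ on $[-1,1]$ by minimality. Let $d$ be the spatial signed distance from the front, positive in the pure phase, and let $n=\nabla d$. On the front $\nabla\theta=0$ and $\theta_t=0$, so that $D^2\beta(\theta)=(\varphi_t-u)\,n\otimes n$.

In \eqref{d3} take $X=\zeta\chi(d/\delta)n$, with $\zeta\in C_c^\infty(U)$, $\chi\in C_c^\infty(\RR)$ and $\chi(0)=1$, and let $\delta\to0$. The functions $X\cdot\nabla\theta$ are bounded in $C^{3/10}$ and tend to $0$ uniformly, so the term with $q$ disappears. Only the terms with $\Delta X$, $\nabla X$ and $\dive X$ survive. Since $-\int_0^\infty(s\chi''+2\chi')\,ds=1$, the left-hand side tends to the integral of $\zeta p(\varphi_t-u)$ over the front with respect to $d\mathcal H^2dt$. The right-hand side tends to the integral of $\lambda_0\lambda_2\zeta$ times the jump of $(\varphi-\eta)^2$. \epf

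Thus $p$ in general jumps across such a front. The left-hand side of \eqref{f1} then contains a double layer, which explains why \eqref{f1} is imposed only outside $Z$.

\section{A problem without qualified multipliers}

We show that the exceptional set in Theorem 4.5\,(i) can be nonempty. Take
\begin{gather*}
\Omega=\{1<|x|<3\},\qquad T=\theta_c=\lambda_2=1,\\
[u_m,u_M]=[-7,-6],\qquad[v_m,v_M]=[5,6],
\end{gather*}
with $\alpha=14$ on $\{|x|=1\}$ and $\alpha=38/33$ on $\{|x|=3\}$. Define $\theta^*\ge1$ by
\[
\beta(\theta^*)=|x|^2+\frac{16}{|x|}-12=\frac{(|x|-2)^2(|x|+4)}{|x|}.
\]
Then $A\beta(\theta^*)=\iota(-6,6)$, and $\theta^*=\theta_c$ exactly on the sphere $\Gamma_2=\{|x|=2\}$. The constants $1$ and $2$ are a subsolution and a supersolution of
\[
-\Delta\varphi^*+(\varphi^*)^3-\varphi^*=1-1/\theta^*,\qquad\partial_\nu\varphi^*=0 .
\]
So there is a smooth radial solution with $1\le\varphi^*\le2$, and $\min\varphi^*>1$ by the strong maximum principle and Hopf's lemma. We take $(\theta_0,\varphi_0)=(\theta^*,\varphi^*)$. The triplet $(u_M,v_M,1)$ is then admissible, with the stationary state $(\theta^*,\varphi^*)$.

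In this section we write
\[
b=\beta'(\theta^*),\qquad a=1/b,\qquad c=3(\varphi^*)^2-1>0,\qquad d=(\theta^*)^{-2},
\]
and note that $\max a<1$. We also fix a smooth radial function $\phi$ with $\partial_\nu\phi=\alpha$.

The idea is that any early reduction of the heating creates a comparatively large cold region around $\Gamma_2$. Lacking a comparison principle for the system, we prove this with the following test functions.

\begin{stat}{Lemma 5.1}
For large $k$ there are radial Lipschitz functions $P,R$ and a number $0<\kappa\le C\sqrt k$ such that
\[
(ka+A)P-adR=\kappa\,\mathcal H^2|_{\Gamma_2},\qquad(k+c-\Delta)R=-kP,\quad\partial_\nu R=0,
\]
with $\frac12e^{-C\sqrt k}\le P\le2$ and $|R|\le C$. Here $C$ does not depend on $k$.
\end{stat}

\bpf Let $P_0>0$ be the radial solution of $\Delta P_0=kaP_0$ in $\Omega\setminus\Gamma_2$, with $\partial_\nu P_0+\alpha P_0=0$ on $\Gamma$ and $P_0=1$ on $\Gamma_2$. On either side, the logarithmic derivative $l$ of $P_0$ in the direction of $\Gamma_2$ starts from the value $\alpha$ and solves $l'=ka-l^2\mp2l/|x|$. Hence $0<l\le C\sqrt k$. It follows that
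\[
e^{-C\sqrt k}\le P_0\le1,\qquad|\nabla P_0|\le C\sqrt kP_0,\qquad(ka+A)P_0=\kappa\,\mathcal H^2|_{\Gamma_2},
\]
with $0<\kappa\le C\sqrt k$.

We use two barriers. The function $B_1=e^\phi P_0$ satisfies $\partial_\nu B_1=0$ and
\[
(k+c-\Delta)B_1\ge\big((1-a)k-C\sqrt k\big)B_1\ge C^{-1}kP_0 .
\]
The function $B_2=P_0^{1-1/\sqrt k}$ satisfies $P_0\le B_2\le CP_0$ and, by concavity of the power, $(ka+A)B_2\ge\sqrt k\,aB_2$.

Endow the continuous radial functions with the norm $\|\cdot/P_0\|_\infty$. By comparison with the barriers, the map $P\mapsto R$ has norm at most $C$, and $(ka+A)^{-1}$ has norm at most $C/\sqrt k$. So for large $k$ the equation $P=P_0+(ka+A)^{-1}(adR)$ is solved by a Neumann series, and $\frac12P_0\le P\le2P_0$. \epf

\begin{stat}{Theorem 5.2}
For the above data there are $\lambda_1>0$ and $\theta_f\in L^2(Q)$ such that $(u_M,v_M,1)$ is the unique solution of $(P)$ and has no qualified multiplier. More precisely, there is a point $e_*\in Q$, with $\theta^*(e_*)>\theta_c$, such that every pair of distributions solving \eqref{f1}--\eqref{f2} near $e_*$ has $p>0$ near $e_*$.
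\end{stat}

\bpf Fix $e_*=(t_*,x_*)$ with $0<t_*<1/100$ and $|x_*|\ne2$. Let
\[
\varsigma=\chi_*\log\frac1{(t-t_*)^2+|x-x_*|^4}\ge0,\qquad p_1=-(1-t)e^{-\phi}+\varsigma,
\]
where $\chi_*$ is a smooth cut-off equal to $1$ near $e_*$, with small support in $(0,1/100)\times\Omega$. Then $\varsigma\in L^\ell(Q)$ for all $\ell<\infty$, and $\varsigma_t,D^2\varsigma\in L^{7/3}(Q)$. Moreover $\partial_\nu p_1+\alpha p_1=0$ and $p_1(1)=0$. Let $q_1$ solve
\[
-\partial_tq_1-\Delta q_1+cq_1=\partial_tp_1+2(\varphi^*-1),\qquad\partial_\nu q_1=0,\quad q_1(1)=0 .
\]
It is the sum of a bounded function and of a function in $L^\infty(0,1;V)\subset L^4(Q)$ which vanishes for $t>1/100$. We set
\[
f=-\partial_tp_1-b\Delta p_1-dq_1\in L^2(Q),\qquad\theta_f=\theta^*-\frac f{2\lambda_1}.
\]

\paragraph{Absence of multipliers.} The pair $(p_1,q_1)$ solves \eqref{f1}--\eqref{f2} near $e_*$. Its difference $(\tilde p,\tilde q)$ from any other solution satisfies
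\[
-\tilde p_t-b\Delta\tilde p=d\tilde q,\qquad-\tilde q_t-\Delta\tilde q+c\tilde q=\tilde p_t,
\]
with smooth coefficients. In the local parabolic Sobolev scale, if $\tilde q$ has order $s$, then $\tilde p$ has order $s+2$, and hence so has $\tilde q$. Thus the difference is smooth, and $p\to+\infty$ at $e_*$. Since $u=u_M$, this contradicts (b) of Definition 4.1.

\paragraph{A lower bound for the cost.} Let $(u,v,\eta)$ be admissible with $J(u,v,\eta)\le J(u_M,v_M,1)$. We must show that the two triplets coincide if $\lambda_1$ is large. The constants below depend neither on $\lambda_1$ nor on the triplet. The estimates of Lemma 2.1 hold up to $t=0$, because the state can be continued as $(\theta^*,\varphi^*)$ for $t<0$. Put
\[
Y=\theta-\theta^*,\qquad\Psi=\varphi-\varphi^*,\qquad W=\beta(\theta)-\beta(\theta^*),
\]
and regard $\gamma=\iota(u_M-u,v_M-v)$ as a nonnegative measure on $\overline Q$. Then
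\begin{equation}\label{diff}
Y_t+AW+\Psi_t=-\gamma,\qquad\Psi_t-\Delta\Psi+c\Psi=dY+O(Y^2+\Psi^2),
\end{equation}
and $Y=aW+O(Y^2)$. Let $m=\gamma(\{t\le3/4\})$ and $m_1=\gamma(\{t\le1/100\})$. The densities of $\gamma$ are at most $1$, and $V$ embeds in $L^4(\Omega)$ and $L^4(\Gamma)$. So Lemma 2.2 gives
\begin{equation}\label{m34}
n:=\|Y\|_{L^2((0,3/4)\times\Omega)}+\|\Psi\|_{L^2((0,3/4)\times\Omega)}\le Cm^{3/4}.
\end{equation}

The inequality between the costs implies $\lambda_1\|Y\|_{L^2(Q)}^2\le C$. Also $\|\Psi\|_{L^2(Q)}\le C\|Y\|_{L^2(Q)}$, and testing \eqref{diff} by $(1-t)e^{-\phi}$ gives $m\le C\|Y\|_{L^2(Q)}$. Hence, for large $\lambda_1$, the number $m$ is as small as we wish, and $\varphi>1$ by equicontinuity. Consequently
\begin{equation}\label{cost}
0\ge\lambda_1\|Y\|_{L^2(Q)}^2+\int_Q\big(fY+2(\varphi^*-1)\Psi\big)+4|\{\theta<1\}| .
\end{equation}
Testing \eqref{diff} by $(p_1,q_1)$, we find
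\[
\int_Q\big(fY+2(\varphi^*-1)\Psi\big)\ge-\int p_1\,d\gamma-C\int_Q\big(|\Delta p_1|Y^2+|q_1|(Y^2+\Psi^2)\big).
\]
In the last integral, the bounded parts of $\Delta p_1$ and $q_1$ contribute at most $C\|Y\|^2_{L^2(Q)}$. The $L^4$ part of $q_1$ contributes at most $Cn^{3/2}\le Cm^{9/8}$. Near $\supp\varsigma$ the function $Y$ is uniformly Lipschitz for the parabolic distance, so $|Y|^7\le Cn^2$ on $\supp\varsigma$. Therefore
\[
\int_Q|\Delta\varsigma|Y^2\le C\Big(\int_{\supp\varsigma}|Y|^{7/2}\Big)^{4/7}\le Cn^{68/49}\le Cm^{51/49}.
\]
On the other hand, H\"older's inequality with $\varsigma\in L^{200}(Q)$ gives
\[
-\int p_1\,d\gamma\ge C^{-1}m-Cm_1^{199/200}.
\]
For large $\lambda_1$ we can absorb the error terms, and \eqref{cost} becomes
\begin{equation}\label{key}
\|Y\|_{L^2(Q)}^2+m+|\{\theta<1\}|\le Cm_1^{199/200}.
\end{equation}
If $m=0$, then $Y=\Psi=0$, $\gamma=0$ and $\eta=1$ a.e., as desired. Suppose therefore that $m>0$.

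\paragraph{The cold region.} Let $h$ be the negative part of $\beta(\theta)$ on $[0,1]\times\Gamma_2$, where $\beta(\theta)=W$, and let $I$ be its integral over this set. Take $k=\log(1/m)$ and a smooth $0\le\chi(t)\le1$, equal to $1$ for $t\le1/2$ and to $0$ for $t\ge3/4$. We test \eqref{diff} by $\chi e^{-kt}(P,R)$ and add the results. By Lemma 5.1,
\[
-\kappa\int_0^1\!\!\int_{\Gamma_2}\chi e^{-kt}W=\int\chi e^{-kt}P\,d\gamma+O\big(kn^2+e^{-k/2}n\big).
\]
With \eqref{m34}, this gives
\[
C\sqrt k\,I\ge\tfrac12e^{-C\sqrt k}m^{1/100}m_1-Ckm^{3/2}-Cm^{5/4}.
\]
By \eqref{key}, $m_1\ge C^{-1}m^{200/199}$. Since $m$ is small, we conclude that $I\ge m^{51/50}$.

The function $h$ is bounded in $C^{1/2}$ on a three-dimensional cylinder, so $\|h\|_\infty^7\le CI$. Moreover $\nabla\beta(\theta)$ is uniformly $\frac12$-H\"older in $x$ near $\Gamma_2$. Starting from a point where $h>0$, move radially in a direction in which the derivative of $\beta(\theta)$ at that point is nonpositive. At distance $l$ we have $\beta(\theta)\le-h+Cl^{3/2}$, so $\theta<1$ along a segment of length $C^{-1}h^{2/3}$. Hence
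\[
|\{\theta<1\}|\ge C^{-1}\int_0^1\!\!\int_{\Gamma_2}h^{2/3}\ge C^{-1}\|h\|_\infty^{-1/3}I\ge C^{-1}I^{20/21}\ge C^{-1}m^{34/35}.
\]
As $m_1\le m$ and $34/35<199/200$, this contradicts \eqref{key} for small $m$, that is, for large $\lambda_1$. \epf

\noindent\textbf{Remark 5.3.} The target in Theorem 5.2 satisfies \eqref{hyp} but is unbounded. We do not know whether exceptional amplitudes occur for bounded targets. We also do not know whether the compactness of $Z$ can be dropped in Theorem 4.5\,(ii), or whether the sign rule (c) extends to degenerate points on the lateral boundary. Finally, the free boundary condition is established only on the open sets specified in (d); there its terms are defined by ordinary integration against $p$.

\end{document}
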